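\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}

\title{Large M\"obius and Liouville Sums at a Fixed Frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove unconditionally that there is a real number $\al$ for which $x^{-1/2}\sum_{n\le x}\mu(n)\e(n\al)$ is unbounded. More precisely, for every $c<\log 2$ its modulus exceeds $\exp(c\log_3x/\log_4x)$ for arbitrarily large $x$. The same result holds for the Liouville function. Under the Generalised Riemann Hypothesis, such $\al$ include a dense $G_\delta$ set. No independence or simplicity of zeros is assumed.
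\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Throughout, $f$ is either the M\"obius function $\mu$ or the Liouville function $\lambda$. We study\footnote{We write $\e(\al)=e^{2\pi i\al}$ and $s=\sigma+it$. The $j$-fold iterated logarithm is $\log_j$, and GRH is the Riemann Hypothesis for all Dirichlet $L$-functions.}
\[S_f(x,\al):=\sum_{n\le x}f(n)\e(n\al)\]
for a fixed real $\al$, as $x\to\infty$.

For $\al=0$, it is a long-standing problem to show that $S_f(x,0)/\sqrt x$ is unbounded. Ingham \cite{Ing} proved this under the hypothesis that the positive ordinates of the zeros of $\zeta(s)$ are linearly independent over $\mathbb Q$. Unconditionally, Odlyzko and te Riele \cite{OtR} disproved the Mertens conjecture $|S_\mu(x,0)|\le\sqrt x$, and Hurst \cite{Hur} showed that $\limsup|S_\mu(x,0)|/\sqrt x>1.83$. These arguments compute with finitely many zeros, and so yield only a finite constant. Kaczorowski \cite{Kac} obtained unbounded growth by allowing a weight that varies with $x$: at least one of $S_\mu(x,0)$ and $\sum_{n\le x}\mu(n)\cos(x/n)$ is $\Omega(\sqrt x\log_3x)$.

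For general $\al$, Davenport \cite{Dav37} showed that $S_\mu(x,\al)\ll_Ax(\log x)^{-A}$, and Baker and Harman \cite{BH} obtained $O(x^{3/4+\ep})$ under GRH. The maximum and the $L^p$ norms in $\al$ have been studied by several authors; see, for example, \cite{HS,Abd,PR,Ver}. Parseval's identity shows that $\sqrt x$ is the natural scale. Multiplicativity alone does not force growth beyond this scale, since Jutila \cite{Jut} proved that the analogous sums of the normalised Ramanujan function are $O(\sqrt x)$ for every $\al$.

This paper asks whether the Mertens-type bound $S_f(x,\al)=O_\al(\sqrt x)$ can hold at every frequency. We show that it cannot.

\subsection{Main results}
For $c>0$ and large $x$, put
\[\mathcal L_c(x):=\exp\left(c\,\frac{\log_3x}{\log_4x}\right).\]
This grows faster than every power of $\log_3x$. Our first result is unconditional.

\begin{thm}\label{main}
Let $f\in\{\mu,\lambda\}$. There is a real number $\al$ such that, for every $0<c<\log2$,
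\begin{equation}\label{large}
\limsup_{x\to\infty}\frac{|S_f(x,\al)|}{\sqrt x\,\mathcal L_c(x)}=\infty.
\end{equation}
\end{thm}

If GRH fails, then a rational $\al$ will do, by a standard argument. The substance of the paper is the other case, in which the conclusion holds for generic $\al$.

\begin{thm}\label{generic}
Assume GRH. There is a dense $G_\delta$ set of $\al\in\R$ for which \eqref{large} holds for both $f=\mu$ and $f=\lambda$, and for every $0<c<\log 2$.
\end{thm}

\subsection{Discussion of results}
We prove both theorems in a stronger form, with $S_f$ replaced by the smoothed sum
\[\Phi_f(x,\al):=\sum_{n\ge1}f(n)\e(n\al)e^{-n/x}.\]
This also gives information about the function $D_f(\theta):=\sum_{n\ge1}f(n)\e(n\theta)/n$, which is continuous by a theorem of Bateman and Chowla \cite{BC}.

\begin{cor}\label{holder}
Let $f\in\{\mu,\lambda\}$. There is a real number $\al$ such that
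\[\limsup_{r\to1^-}\sqrt{1-r}\,\Bigl|\sum_{n\ge1}f(n)r^n\e(n\al)\Bigr|=\infty
\qquad\text{and}\qquad
\limsup_{h\to0}\frac{|D_f(\al+h)-D_f(\al)|}{|h|^{1/2}}=\infty.\]
Under GRH, this holds for a dense $G_\delta$ set of $\al$.
\end{cor}

\begin{remark}
A lower bound for $\max_\al|S_f(x,\al)|$ would not suffice for Theorem \ref{main}, because the maximising frequency can move with $x$. To fix the frequency, we produce large values inside any prescribed interval. The frequency we obtain is not explicit, and we do not settle the case $\al=0$.
\end{remark}

\begin{remark}
The closest earlier method is that of Jurkat \cite{Jur} and of Anderson and Stark \cite{AS}, which builds on \cite{Ing}; see also \cite{Kac,HKMS}. They use the functional equation to evaluate a sum over zeros at a point $x<1$, and then carry that value to large $x$ by almost periodicity. We follow this plan. With an additive twist, the value at $x<1$ involves a product of Kloosterman sums. We make this product large one prime at a time, in the spirit of the rotation trick of Klurman, Mangerel, Pohoata and Ter\"av\"ainen \cite{KMPT}. The independence of Kloosterman sums that we need is quoted from Fouvry, Kowalski and Michel \cite{FKM}.
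\end{remark}

\subsection{Overview of the paper}
\begin{itemize}
\item In Section \ref{sec2}, we reduce all our results to a statement about one interval, under GRH.
\item In Section \ref{sec3}, we construct a periodic weight with frequencies in that interval and its negative, whose dual weight is very large at $1$.
\item In Section \ref{sec4}, we prove a recurrence lemma for exponential polynomials that needs no bounds for their coefficients. We apply it to a sum over zeros to finish the proof.
\item In Section \ref{sec5}, we comment on the limits of the method.
\end{itemize}

\section{Reduction to an interval}\label{sec2}

For $0<c<\log2$, define $\ell(v)=\ell_c(v):=\exp(c\log_2v/\log_3v)$ when $v\ge v_0:=\exp(e^e)$, and $\ell(v):=\ell(v_0)$ when $v\le v_0$. We extend $\mathcal L_c$ to all $x>0$ by setting $\mathcal L_c(x)=\ell(\log x)$. Since $0\le\ell'(v)/\ell(v)\le1/v$ for $v>v_0$, the function $\ell$ is non-decreasing and
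\begin{equation}\label{slow}
\ell(v+h)\le(1+|h|)\,\ell(v)\qquad(v,h\in\R).
\end{equation}

For a bounded function $w$, let $F_w(s):=\sum_{n\ge1}f(n)w(n)n^{-s}$. When $\sigma>1$, we have
\begin{equation}\label{mellin}
\Gamma(s)F_w(s)=\int_0^\infty\Bigl(\sum_{n\ge1}f(n)w(n)e^{-n/x}\Bigr)\frac{dx}{x^{s+1}}.
\end{equation}
The inner sum is $O(x^3\max|w|)$ for $x\le1$. For a Dirichlet character $\chi$,
\begin{equation}\label{euler}
F_\chi(s)=\frac{E(s,\chi)}{L(s,\chi)},\qquad
E(s,\chi):=\begin{cases}1&\text{if }f=\mu,\\ L(2s,\chi^2)&\text{if }f=\lambda.\end{cases}
\end{equation}

The following proposition will be proved in Section \ref{sec4}.

\begin{prop}\label{local}
Assume GRH. Let $0<c<\log2$, and let $I$ be a non-empty open interval. Then
\[\sup_{\al\in I}\ \sup_{x>0}\frac{|\Phi_f(x,\al)|}{\sqrt x\,\mathcal L_c(x)}=\infty.\]
\end{prop}

\begin{proof}[Proof of Theorems \ref{main} and \ref{generic} and Corollary \ref{holder}]
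We first find $\al$ such that
\begin{equation}\label{smoothlarge}
\limsup_{x\to\infty}\frac{|\Phi_f(x,\al)|}{\sqrt x\,\mathcal L_c(x)}=\infty\qquad\text{for all }0<c<\log2.
\end{equation}

Suppose that GRH holds. For each $f$, each rational $c\in(0,\log2)$ and each integer $j\ge1$, the set
\[\{\al:|\Phi_f(x,\al)|\le j\sqrt x\,\mathcal L_c(x)\text{ for all }x>0\}\]
is closed. It has empty interior by Proposition \ref{local}. By Baire's theorem, the complement of the union of these sets is a dense $G_\delta$. The quotient in \eqref{smoothlarge} is bounded on every interval $(0,x_1]$, so \eqref{smoothlarge} holds on this complement.

Suppose instead that GRH fails. Then $L(\rho,\chi)=0$ for some character $\chi$, of modulus $m$ say, and some $\rho$ with $\Re\rho>1/2$. Fix $\theta$ with $1/2<\theta<\Re\rho$. The character $\chi$ is a linear combination of the functions $\e(an/m)$. If we had $\Phi_f(x,a/m)\ll x^\theta$ for every $a$, then \eqref{mellin} would show that $F_\chi$ is holomorphic for $\sigma>\theta$. This contradicts \eqref{euler}, because $E(\rho,\chi)\ne0$. Hence \eqref{smoothlarge} holds for some $\al=a/m$.

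Next, we have
\[\Phi_f(x,\al)=\int_0^\infty S_f(xv,\al)e^{-v}\,dv.\]
By \eqref{slow}, a bound $S_f(x,\al)\ll\sqrt x\,\mathcal L_c(x)$ therefore implies the same bound for $\Phi_f(x,\al)$. So \eqref{smoothlarge} implies \eqref{large}, and both theorems follow.

The first claim of the corollary follows from \eqref{smoothlarge} on putting $r=e^{-1/x}$. For the second, we use the identity
\[\Phi_f(x,\al)=\int_{-1/2}^{1/2}\bigl(D_f(\al+h)-D_f(\al)\bigr)\sum_{n\ge1}ne^{-n/x}\e(-nh)\,dh.\]
The sum over $n$ is $O(\min(x^2,h^{-2}))$ for $x\ge1$. Thus a bound $D_f(\al+h)-D_f(\al)\ll|h|^{1/2}$ would give $\Phi_f(x,\al)\ll\sqrt x$, contrary to \eqref{smoothlarge}.
\end{proof}

\section{Aligning Kloosterman sums}\label{sec3}

From now on, $c$ and $I$ are fixed, and implied constants may depend on them. We may assume that $I$ has length less than $1$, and we regard it as an arc of $\R/\Z$. Let $y\to\infty$, and put
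\[q:=\prod_{y<p\le2y}p,\qquad k:=\#\{p:y<p\le2y\}.\]
By the prime number theorem, $k\sim\log q/\log_2q$ and $\sum_{p\mid q}1/p\to0$. In particular, $C^k=q^{o(1)}$ for each fixed $C$.

\subsection{The dual weight}
Let $w$ be a function modulo $q$ supported on the units. For $(n,q)=1$, define
\[w^*(n):=\frac1{\sqrt q}\sum_{\substack{m\bmod q\\(m,q)=1}}w(m)\,\e\Bigl(\frac{\ov{mn}}q\Bigr),\]
where the bar denotes the inverse modulo $q$. If $\chi$ is a character modulo $q$, then
\begin{equation}\label{chistar}
\chi^*(n)=\frac{\tau(\ov\chi)}{\sqrt q}\,\ov\chi(n),
\end{equation}
where $\tau$ is the Gauss sum. If $\chi$ is odd and primitive, the functional equation \cite[Chapter 9]{Dav} can be written as
\begin{equation}\label{fe}
\frac{q^{1/2-s}X(s)}{L(s,\chi)}=-i\,\frac{\tau(\ov\chi)}{\sqrt q}\cdot\frac1{L(1-s,\ov\chi)},\qquad
X(s):=\pi^{s-1/2}\frac{\Gamma(1-\frac s2)}{\Gamma(\frac{1+s}2)}.
\end{equation}

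\subsection{Constructing the weight}
The normalised Kloosterman sum
\[\Kl_p(a):=\frac1{\sqrt p}\sum_{m\in\F_p^\times}\e\Bigl(\frac{am+\ov m}p\Bigr)\]
lies in $[-2,2]$, by Weil's bound. Let $\xi,\xi'$ be independent random variables with the Sato--Tate density $\frac1{2\pi}\sqrt{4-v^2}$ on $[-2,2]$. We use the following case of \cite[Corollaries 1.6 and 1.7]{FKM}, applied to the Kloosterman sheaf. It rests on work of Deligne and Katz; see also \cite[Lemma 2.1]{FMRS}.

\begin{thm}[Fouvry--Kowalski--Michel]\label{fkm}
Let $g_1,\dots,g_j$ be distinct invertible affine maps of $\F_p$, let $n_1,\dots,n_j\ge0$ be integers, and let $h\in\Z$. Then
\[\frac1p\sum_{a\in\F_p}\e\Bigl(\frac{ha}p\Bigr)\prod_{i=1}^j\Kl_p(g_i(a))^{n_i}=\mathbf 1_{p\mid h}\prod_{i=1}^j\E\,\xi^{n_i}+O(p^{-1/2}),\]
where the implied constant depends only on $n_1+\dots+n_j$.
\end{thm}

\begin{prop}\label{weight}
There is a constant $b$ with $2e^c<b\le4$ such that, for large $y$, there is a function $w$ modulo $q$ with the following properties.
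\begin{enumerate}
\item[(i)] We have $w(n)=\sum_\al\beta_\al\e(n\al)$, a finite sum over $\al\in I\cup(-I)$, with $\sum_\al|\beta_\al|\le\Lambda$ for some $\Lambda=(2+o(1))^k$.
\item[(ii)] We have $|w^*(1)|=(b+o(1))^k$ and, uniformly for $(n,q)=1$,
\[|w^*(n)|\le q^{-1/2+o(1)}\bigl((n-1,q)+(n+1,q)\bigr)^{1/2}.\]
\item[(iii)] We have $w=\sum_\chi c_\chi\chi$, a sum over odd primitive characters modulo $q$, with $\sum_\chi|c_\chi|^2\le q^{-1+o(1)}$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $M_d:=\E(4+\xi-\xi')^d$. The variable $4+\xi-\xi'$ is non-negative and has essential supremum $8$, so $M_{d+1}/M_d\to8$ from below. Fix $d$ so large that
\[b:=\frac{\E[(4+\xi-\xi')^d(\xi-\xi')]}{M_d}=\frac{M_{d+1}}{M_d}-4>2e^c.\]
For $p\mid q$, write $q_p=q/p$. For $p\nmid n$ and $1\le a\le p-2$, define
\[\Delta_{p,n}(a):=\Kl_p(a\,\ov{nq_p})-\Kl_p((a+1)\,\ov{nq_p}),\qquad
\nu_p(a):=\frac{(4+\Delta_{p,1}(a))^d}{pM_d}\ge0.\]
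Expanding the $d$-th power and applying Theorem \ref{fkm}, we obtain $\sum_a\nu_p(a)=1+O(p^{-1/2})$ and
\begin{equation}\label{localfactor}
\sum_{a=1}^{p-2}\nu_p(a)\Delta_{p,n}(a)\,\e\Bigl(\frac{ha}p\Bigr)=b\,\mathbf 1_{p\mid h}\mathbf 1_{p\mid n-1}+O(p^{-1/2}).
\end{equation}
Indeed, if $n\not\equiv1\pmod p$, then the four affine maps that occur in $\Delta_{p,1}$ and $\Delta_{p,n}$ are distinct. Every monomial then contains one of them to the first power, and $\E\,\xi=0$.

Fix a smooth function $\psi\ge0$ on $\R/\Z$ with integral $1$, supported in the middle third of $I$. Summing over all tuples $(a_p)_{p\mid q}$ with $1\le a_p\le p-2$, we set
\[w_0(n):=\sum_{(a_p)}\psi\Bigl(\sum_{p\mid q}\frac{a_p}p\Bigr)\prod_{p\mid q}\nu_p(a_p)\left(\e\Bigl(\frac{a_pn}p\Bigr)-\e\Bigl(\frac{(a_p+1)n}p\Bigr)\right),\]
and we take $w(n):=w_0(n)-w_0(-n)$.

On multiplying out the product, every frequency of $w_0$ lies within $\sum_{p\mid q}1/p=o(1)$ of the support of $\psi$, and hence in $I$. The absolute values of the coefficients sum to at most $\|\psi\|_\infty\prod_{p\mid q}(2+O(p^{-1/2}))$. This proves (i).

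Each difference of exponentials above vanishes when $p\mid n$. It also has mean zero modulo $p$, since $a_p\not\equiv0,-1$. It is therefore a linear combination of non-principal characters modulo $p$. Hence $w_0$ is a linear combination of primitive characters modulo $q$, and $w$ is a linear combination of the odd ones.

We now expand $\psi$ in its Fourier series. The Chinese remainder theorem and \eqref{localfactor} give, for $(n,q)=1$,
\begin{align*}
w_0^*(n)&=\sum_{h\in\Z}\widehat\psi(h)\prod_{p\mid q}\ \sum_{a=1}^{p-2}\nu_p(a)\Delta_{p,n}(a)\,\e\Bigl(\frac{ha}p\Bigr)\\
&=\sum_{h\in\Z}\widehat\psi(h)\prod_{p\mid q}\bigl(b\,\mathbf 1_{p\mid h}\mathbf 1_{p\mid n-1}+O(p^{-1/2})\bigr).
\end{align*}
The last product has modulus at most $C^k(h,n-1,q)^{1/2}q^{-1/2}$, for a constant $C$. Since $\widehat\psi$ decays rapidly and $\widehat\psi(0)=1$, it follows that
\[|w_0^*(n)|\le q^{-1/2+o(1)}(n-1,q)^{1/2},\qquad
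w_0^*(1)=\prod_{p\mid q}\bigl(b+O(p^{-1/2})\bigr)+o(1).\]
As $w^*(n)=w_0^*(n)-w_0^*(-n)$ and $q$ is odd, this proves (ii).

Finally, \eqref{chistar}, the orthogonality of characters and (ii) give
\[\varphi(q)\sum_\chi|c_\chi|^2=\sum_{\substack{n\bmod q\\(n,q)=1}}|w^*(n)|^2\le q^{-1+o(1)}\sum_{n\bmod q}(n,q)\le q^{o(1)}.\]
This completes the proof of (iii).
\end{proof}

\subsection{The Dirichlet series of the weight}
By \eqref{euler}, the series $F_w=\sum_\chi c_\chi F_\chi$ continues meromorphically to the plane. To the left of the critical line, it is governed by the single value $w^*(1)$.

\begin{lem}\label{left}
Assume GRH, and let $w$ be as in Proposition \ref{weight}. On the line $\sigma=1/3$,
\[q^{1/2-s}X(s)F_w(s)=-i\,w^*(1)+O(|s|^2).\]
\end{lem}

\begin{proof}
By \eqref{euler} and \eqref{fe}, the left-hand side equals $-i\Sigma$, where
\[\Sigma:=\sum_\chi c_\chi\frac{\tau(\ov\chi)}{\sqrt q}\cdot\frac{E(s,\chi)}{L(1-s,\ov\chi)}.\]
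Under GRH, every non-principal character $\chi'$ modulo $q$ satisfies the standard bounds
\[\sum_{n\le v}\chi'(n)\ll_\ep v^{1/2}(qv)^\ep,\qquad\sum_{n\le v}\mu(n)\chi'(n)\ll_\ep v^{1/2}(qv)^\ep\qquad(v\ge1);\]
see \cite[\S5.7]{IK}. Put $Y:=q^{1/10}$. Both $1-s$ and $2s$ have real part $2/3$, so partial summation gives
\begin{align*}
\frac1{L(1-s,\ov\chi)}&=\sum_{n\le Y}\frac{\mu(n)\ov\chi(n)}{n^{1-s}}+O_\ep(|s|q^\ep Y^{-1/6}),\\
L(2s,\chi^2)&=\sum_{m\le Y}\frac{\chi(m^2)}{m^{2s}}+O_\ep(|s|q^\ep Y^{-1/6}).
\end{align*}
The second formula requires $\chi^2$ to be non-principal. In each formula, both the function and its truncation are $O_\ep(|s|q^\ep)$.

We substitute these truncations into $\Sigma$. By Proposition \ref{weight}(iii) and the Cauchy--Schwarz inequality, $\sum_\chi|c_\chi|\le q^{o(1)}$. So the characters with $\chi^2$ non-principal produce a total error $O(|s|^2)$. At most one primitive character modulo $q$ is real. For this character, $|c_\chi|\le q^{-1/2+o(1)}$, while $L(2s,\chi^2)$ and its truncation are $O(2^k|s|+Y^{1/3})$. Its error is therefore also $O(|s|^2)$. For $f=\lambda$, we deduce from \eqref{chistar} that
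\[\Sigma=\sum_{\substack{m,n\le Y\\(mn,q)=1}}\frac{\mu(n)\,w^*(n\ov m^2)}{m^{2s}n^{1-s}}+O(|s|^2).\]
For $f=\mu$, the same formula holds with only $m=1$ present.

The pair $m=n=1$ contributes $w^*(1)$. For every other pair with $\mu(n)\ne0$, the integers $n\pm m^2$ are non-zero and have modulus at most $2Y^2$. Proposition \ref{weight}(ii) then gives $|w^*(n\ov m^2)|\le Yq^{-1/2+o(1)}$. These pairs contribute at most $Y^3q^{-1/2+o(1)}=o(1)$ in total.
\end{proof}

\section{Recurrence of the sum over zeros}\label{sec4}

\subsection{A lemma on exponential polynomials}
An \emph{exponential polynomial of order at most $N$} is a function $g(u)=\sum_jP_j(u)e^{i\gamma_ju}$, where the $\gamma_j$ are real and the $P_j$ are complex polynomials with $\sum_j(1+\deg P_j)\le N$.

The usual application of Dirichlet's approximation theorem requires a bound for the coefficients of $g$. We have no such bound, since zeros may be multiple or very close together. The next lemma avoids this problem. Its proof uses a product of factors that vanish at prescribed points of the unit circle and have modulus barely above $1$. This device appears in Hal\'asz's work on Tur\'an's power sums \cite{Hal}.

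\begin{lem}\label{recur}
Let $N$ be a sufficiently large integer, and let $g$ be an exponential polynomial of order at most $N$. Then, with an absolute implied constant,
\[|g(0)|\ll\max_{1\le u\le N^{4N}}|g(u)|.\]
\end{lem}

\begin{proof}
Let $M$ be the maximum on the right. List the frequencies with multiplicity as $\gamma_1,\dots,\gamma_N$, adding zeros if necessary, and put $\eta:=N^{-3}$. By Dirichlet's theorem, there is an integer $1\le m\le(7N^3)^N$ such that every $z_j:=e^{im\gamma_j}$ satisfies $|z_j-1|\le\eta$. Put $g_n:=g(mn)$. Then $|g_n|\le M$ for $1\le n\le N^5$. Moreover, $(g_n)$ satisfies the linear recurrence with characteristic polynomial $\Pi(z):=\prod_{j\le N}(z-z_j)$.

We first bound $g_n$ for all $n\ge1$. By Newton's interpolation formula,
\[z^n\equiv\sum_{0\le l<N}H_{n-l}(z_1,\dots,z_{l+1})\prod_{j\le l}(z-z_j)\pmod{\Pi(z)}.\]
Here $H_{n-l}$ is the complete homogeneous symmetric polynomial, which has $\binom nl$ monomials. Hence $|g_{n+1}|\le M\sum_{l<N}\binom nl2^l$, and so
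\begin{equation}\label{growth}
|g_n|\le(2n)^NM\qquad(n\ge1).
\end{equation}

Now put $r:=1-\eta$ and
\[b_j(z):=\frac{1-\ov{z_j}z}{1-r\ov{z_j}z},\qquad P:=\prod_{j\le N}b_j,\qquad R(z):=(1-z)(P(z)-1)=\sum_{n\ge1}R_nz^n.\]
The function $1-z+R(z)=(1-z)P(z)$ is $\Pi(z)$ times a function holomorphic in $|z|<1/r$. The recurrence and \eqref{growth} therefore give
\begin{equation}\label{annih}
g_0-g_1+\sum_{n\ge1}R_ng_n=0.
\end{equation}

Let $|z|=1$, and write $d_j:=|1-r\ov{z_j}z|$, so that $d_j^2=\eta^2+r|z-z_j|^2$. Then $d_j\ge\eta$ and
\[|1-z|\le3d_j,\qquad|b_j(z)|\le r^{-1/2},\qquad|b_j(z)-1|=\frac\eta{d_j},\qquad|b_j'(z)|=\frac\eta{d_j^2}.\]
In particular, every partial product of the $b_j(z)$ has modulus at most $2$. It follows that $|R(z)|\le6N\eta$ and $|R'(z)|\le3+6N$. We split the sum at $n=N^3$, and use the Cauchy--Schwarz inequality and Parseval's identity, to obtain
\[\sum_{n\ge1}|R_n|\le N^{3/2}\cdot6N\eta+N^{-3/2}(3+6N)\ll1.\]
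So the terms with $1\le n\le N^5$ contribute $O(M)$ to \eqref{annih}.

On the circle $|z|=1+\eta/2$, we have $|b_j(z)|\le4$. Cauchy's inequality gives $R_n\ll4^Ne^{-n\eta/3}$. By \eqref{growth}, the remaining terms of \eqref{annih} contribute
\[\ll M\sum_{n>N^5}(8n)^Ne^{-n/(3N^3)}\ll M.\]
Thus $g_0\ll M$.
\end{proof}

\subsection{Proof of Proposition \ref{local}}
Assume GRH, and suppose for a contradiction that
\begin{equation}\label{hyp}
\Phi_f(x,\al)\ll\sqrt x\,\mathcal L_c(x)\qquad(x>0,\ \al\in I).
\end{equation}
Since $f$ is real, \eqref{hyp} also holds for $\al\in-I$. Let $w$, $b$ and $\Lambda$ be as in Proposition \ref{weight}, and set
\[N:=\lceil q(\log q)^3\rceil,\qquad U:=2kN^{4N},\qquad\text{so that}\qquad\log U=q^{1+o(1)}.\]
We use the kernels
\[G(s):=\exp\bigl(-\cos(s-\tfrac12)\bigr),\qquad K(s):=G(s)X(s).\]
In the strip $-1/2\le\sigma\le3/2$, we have $\Re\cos(s-\frac12)\ge e^{|t|}/4$, and $X$ is holomorphic. So, by Stirling's formula,
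\begin{equation}\label{decay}
G(s),\ K(s),\ K(s)/\Gamma(s)\ll\exp(-e^{|t|}/5)
\end{equation}
in this strip. For $0\le u\le U$, define
\[J_u(s):=K(s)F_w(s)\Bigl(\frac{e^u}q\Bigr)^{s-1/2},\]
and put
\[A(u):=\frac1{2\pi i}\int_{(3/2)}J_u(s)\,ds,\qquad B(u):=\frac1{2\pi i}\int_{(1/3)}J_u(s)\,ds.\]

\medskip\noindent\emph{Step 1: the integral on the right is small.}
Let $\phi(v):=e^{-v/2}\sum_nf(n)w(n)\exp(-ne^{-v})$. By \eqref{hyp} and Proposition \ref{weight}(i), we have $\phi(v)\ll\Lambda\ell(v)$ for all $v$. For $v\le0$, we also have the trivial bound $\phi(v)\ll\Lambda e^{2v}$. Formula \eqref{mellin} becomes
\[\Gamma(s)F_w(s)=\int_\R\phi(v)e^{-v(s-1/2)}\,dv.\]
Since $\ell(v)\ll1+|v|$, this integral is holomorphic for $1/2<\sigma<2$, and
\begin{equation}\label{nearline}
\Gamma(s)F_w(s)\ll\Lambda U^2\qquad(\tfrac12+\tfrac1U\le\sigma\le\tfrac32).
\end{equation}
By Fubini's theorem,
\[A(u)=\int_\R\phi(v)W(u-\log q-v)\,dv,\qquad W(v):=\frac1{2\pi i}\int_{(3/2)}\frac{K(s)}{\Gamma(s)}e^{v(s-1/2)}\,ds.\]
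Moving the line to $\sigma=-1/2$ when $v>0$, we see that $W(v)\ll e^{-|v|}$. Together with \eqref{slow}, this gives
\begin{equation}\label{Abound}
A(u)\ll\Lambda\ell(U)\qquad(0\le u\le U).
\end{equation}

\medskip\noindent\emph{Step 2: the integral on the left has a peak at $u=0$.}
By Lemma \ref{left}, for $0\le u\le U$ we have
\begin{equation}\label{Bformula}
B(u)=-i\,w^*(1)V(u)+O(1),\qquad V(u):=\frac1{2\pi i}\int_{(1/3)}G(s)e^{u(s-1/2)}\,ds.
\end{equation}
Moving the line to $\sigma=1/2$ gives $V(0)=\frac1{2\pi}\int_\R e^{-\cosh t}\,dt>0$. Moving it to $\sigma=-1/2$ gives $V(u)\ll e^{-u}$. As $b\le4<e^2$, it follows that
\begin{equation}\label{Bbound}
B(u)\ll1\qquad(2k\le u\le U).
\end{equation}

\medskip\noindent\emph{Step 3: the difference is nearly an exponential polynomial.}
The $L$-functions of primitive characters modulo $q$ have, in total, $O(q(\log q)^2)$ zeros $\rho=\frac12+i\gamma$ with $|\gamma|\le2\log q+3$, counted with multiplicity. For large $y$, this number is less than $N$. We can therefore choose $T\in[2\log q,2\log q+1]$ such that $\bigl||\gamma|-T\bigr|\ge1/(4N)$ for all these zeros.

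Let $|t|=T$ and $1/3\le\sigma\le2$. By \cite[Chapter 16]{Dav},
\[\frac{L'}L(s,\chi)=\sum_{|\gamma-t|<1}\frac1{s-\rho}+O(\log q),\]
where the sum is over zeros of $L(s,\chi)$ and has $O(\log q)$ terms. The right-hand side is thus $O(N\log q)$. Integrating from $\sigma=2$ gives $|L(s,\chi)|^{-1}\le\exp(q^{1+o(1)})$. Also $E(s,\chi)\ll q^{O(1)}$ at these points. Hence
\begin{equation}\label{horizontal}
|F_w(s)|\le\exp(q^{1+o(1)})\qquad(|t|=T,\ \tfrac13\le\sigma\le2).
\end{equation}

By \eqref{decay} and \eqref{nearline}, we may move the line in $A(u)$ to $\sigma=1/2+1/U$. We then apply the residue theorem to the rectangle $1/3\le\sigma\le1/2+1/U$, $|t|\le T$. In this range of $\sigma$, we have $|(e^u/q)^{s-1/2}|\le q$ for $0\le u\le U$. We bound the two horizontal sides by \eqref{horizontal}, the tails of the right-hand line by \eqref{nearline}, and the tails of the left-hand line by Lemma \ref{left}. Since $e^T\ge q^2$, the decay in \eqref{decay} shows that these pieces contribute at most $\exp(q^{1+o(1)}-q^2/6)$. Therefore
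\begin{equation}\label{residues}
A(u)-B(u)=Z(u)+O(1)\qquad(0\le u\le U),
\end{equation}
where $Z(u)$ is the sum of the residues of $J_u$ in the rectangle.

By \eqref{euler}, the poles in the rectangle come from the zeros counted above, together with a possible simple pole of $E(s,\chi)$ at $s=1/2$. By GRH, they all lie on the line $\sigma=1/2$. Their orders sum to at most $N$. Hence $Z$ is an exponential polynomial of order at most $N$.

\medskip\noindent\emph{Step 4: the peak must recur.}
By \eqref{Abound}, \eqref{Bbound} and \eqref{residues}, we have $Z(u)\ll\Lambda\ell(U)$ for $2k\le u\le U$. Lemma \ref{recur}, applied to $g(u)=Z(2ku)$, gives $Z(0)\ll\Lambda\ell(U)$. Taking $u=0$ in \eqref{Abound}, \eqref{Bformula} and \eqref{residues}, we conclude that
\[|w^*(1)|\ll\Lambda\ell(U).\]
Now $\log_2U\sim\log q$, so
\[\ell(U)=\exp\Bigl((c+o(1))\frac{\log q}{\log_2q}\Bigr)=e^{(c+o(1))k}.\]
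By Proposition \ref{weight}, we obtain $(b+o(1))^k\ll(2e^c+o(1))^k$. This is false for large $y$, because $b>2e^c$. \qed

\section{Limits of the method}\label{sec5}

The constant $\log2$ cannot be improved by a better choice of weight modulo $q$. Indeed, if $w(n)=\sum_a\beta_a\e(an/q)$ is supported on the units, then
\[|w^*(1)|=\Bigl|\sum_a\beta_a\prod_{p\mid q}\Kl_p(a\,\ov{q_p}^{\,2})\Bigr|\le2^k\sum_a|\beta_a|\]
by Weil's bound. Proposition \ref{weight} comes within a factor $e^{\ep k}$ of this, for any fixed $\ep>0$, even though its frequencies are confined to $I\cup(-I)$.

The iterated logarithms come from Dirichlet's theorem, which we apply to $q^{1+o(1)}$ zeros at once. We do not claim that $\mathcal L_c$ is the true rate of growth. Finally, the gain comes entirely from the prime factors of $q$, so the argument gives no unbounded growth at any one prescribed rational frequency.

\end{document}
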